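\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\jb}[1]{\langle{#1}\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Nonlinear Lax Equivalence for Hyperbolic Relaxation Approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Lax equivalence theorem for quasilinear hyperbolic relaxation systems in any space dimension. The zero relaxation limit is valid for all data in a Gevrey class of index close to one if and only if the linearizations at equilibrium states have no exponentially growing Fourier mode. No entropy or symmetrizer is assumed. When the frozen problems are stiffly well-posed, convergence holds at the rate $\eps$ in every Gevrey class of index $s<2$, with initial layers, for as long as the reduced solution remains in that class. This range is sharp, even for semilinear systems in one dimension. In particular, the linear equivalence theorem has no nonlinear counterpart for $C^\infty$ data.
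\end{abstract}

\section{Introduction}

We study the Cauchy problem for quasilinear first-order systems with a stiff source,
\begin{equation}\label{eq}
\partial_t U+\sum_{j=1}^d A_j(U)\,\partial_j U=\frac1\eps\,Q(U),
\end{equation}
where $\eps>0$ is the relaxation time, $x$ belongs to the torus $\bT^d=(\bR/2\pi\bZ)^d$, and $U(t,x)$ takes values in an open set $\Omega\subset\bR^n$. The matrices $A_j$ and the vector $Q$ are real analytic on $\Omega$. Such systems describe non-equilibrium flows and discrete kinetic models \cite{Whitham,Yong01}, and they underlie the relaxation schemes for conservation laws \cite{JinXin}. As $\eps\to0$, the solution is expected to approach the equilibrium states and to follow a smaller, reduced system.

The problem of deciding when this happens goes back to the subcharacteristic condition of G.~B.~Whitham \cite{Whitham} and T.-P.~Liu \cite{Liu}. G.-Q.~Chen, C.~D.~Levermore and T.-P.~Liu \cite{CLL} based their theory on a convex entropy. W.-A.~Yong \cite{Yong99,Yong01} proved convergence in Sobolev spaces, with initial layers, for systems that have a symmetrizer compatible with the source. F.~Bouchut \cite{Bouchut} compared several conditions of this type. For the Jin--Xin model, convergence to weak solutions is also known \cite{Bianchini,Natalini}. Symmetric systems with fast oscillations of constant frequency are treated in \cite{KM,Kreiss}. The known necessary condition is much weaker than these hypotheses. It is Yong's stability criterion \cite{Yong01}, or \emph{stiff well-posedness}: the linearizations at constant equilibria must be $L^2$ stable uniformly in $\eps$. For linear systems with constant coefficients, J.~Lorenz and H.~J.~Schroll \cite{LS} showed that it is also sufficient when the source is non-oscillatory. Z.~Jin and R.~Li \cite{JinLi} removed that restriction for the slow variables, and so obtained an analogue of the Lax equivalence theorem \cite{LaxR}.

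These equivalence theorems concern the linearized model of \eqref{eq}. They leave open whether stability of the frozen linear problems implies convergence for the nonlinear system itself. To our knowledge, every general nonlinear convergence theorem assumes more. The obstacle is that frozen stability provides only a symmetrizer that depends on the state and the frequency, possibly discontinuously, while differentiating the source produces terms of size $1/\eps$.

This paper answers the question. We show that \eqref{eq} converges for Gevrey data of index close to one if and only if it satisfies the von Neumann condition, which involves only eigenvalues at equilibrium states (Theorem~\ref{thm:equiv}). With one relaxing variable, this is exactly the subcharacteristic condition. If the frozen problems are stiffly well-posed, convergence holds for all Gevrey indices $s<2$ (Theorem~\ref{thm:conv}). We then construct a stiffly well-posed semilinear system in one dimension whose slow variables diverge for equilibrium data of any index $s\ge2$. A second example shows that fast oscillations are harmless only under a restriction that is invisible in the constant-coefficient theory (Theorem~\ref{thm:sharp}).

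The proof uses no symmetrizer. We localize the error to frequency windows of width $|\xi|^{1/2}$, where it solves an ordinary differential equation whose matrix is the frozen symbol at a slightly complex point. The maximum principle carries the stability bound from real to complex points. The terms of size $1/\eps$ are controlled by a gain of a factor $\eps$ in the columns of the matrix exponential that belong to the relaxing variables.

Section~\ref{sec:prelim} fixes the setting and states the results. Sections~\ref{sec:conv}, \ref{sec:equiv} and \ref{sec:sharp} prove convergence, equivalence and sharpness, respectively. Section~\ref{sec:concl} contains closing comments, and Appendix~\ref{app} proves the localization estimates.

\section{Preliminaries}\label{sec:prelim}

We introduce the function spaces, the formal limit and the stability conditions, and then state the results.

\subsection{Gevrey classes}

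Let $s>1$ and $\sigma=1/s$. For $\tau>0$, let $X_\tau$ be the Banach algebra of functions on $\bT^d$ with
\[
\norm{f}_{X_\tau}:=\sum_{k\in\bZ^d}e^{\tau|k|^\sigma}|\hat f(k)|<\infty .
\]
The Gevrey class is $G^s=\bigcup_{\tau>0}X_\tau$. It consists of the functions with $|\partial^\alpha f|\le C^{1+|\alpha|}\alpha!^s$, and it contains cutoff functions. A \emph{$G^s$ solution} on $[0,T]$ is a classical solution that takes values in the state space and belongs to $C([0,T];X_\tau)$ for some $\tau>0$.

We use the classical composition theorem (see \cite{Rodino}) in the following form, which follows from Cauchy's estimates and Fa\`a di Bruno's formula. Let $f$ range over a bounded subset of $X_\tau$ and take values in a compact set $K\subset\bR^n$. For each complex neighborhood $\mathcal O$ of $K$ there are $\tau',C>0$ such that, for all holomorphic $F$ on $\mathcal O$ and all multi-indices $\alpha$,
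\begin{equation}\label{eq:comp}
\norm{(\partial^\alpha F)(f)}_{X_{\tau'}}\le C^{1+|\alpha|}\,\alpha!\,\sup_{\mathcal O}|F| .
\end{equation}

\subsection{Reduced system and initial layers}

We write $U=(u,w,v)$, where $u$, $w$ and $v$ are the \emph{slow}, \emph{oscillating} and \emph{relaxing} variables. The blocks $w$ and $v$ may be absent. The points $(u,0,0)\in\Omega$ are called \emph{equilibrium states}. Except in the second example of Theorem~\ref{thm:sharp}, we always assume the following.
\begin{enumerate}
\item[(A1)] The matrix $A(U,\xi)=\sum_j\xi_jA_j(U)$ has real eigenvalues for all $U\in\Omega$ and $\xi\in\bR^d$.
\item[(A2)] $Q(U)=(0,Jw,q(U))$, where $J$ is a constant invertible skew-symmetric matrix. At every equilibrium state, $q(u,0,0)=0$ and the eigenvalues of $B(u):=q_v(u,0,0)$ have negative real parts.
\end{enumerate}
These assumptions say that \eqref{eq} is a hyperbolic relaxation system. They do not relate $A_j$ to $Q$. Without $w$, (A2) is the usual setting: an equilibrium manifold $v=h(u)$ is flattened by taking $v-h(u)$ as a new unknown.

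The initial data are given by a fixed profile $(u_0,w_0,v_0)$:
\begin{equation}\label{eq:data}
U(0,x)=\big(u_0(x),\,\eps w_0(x),\,v_0(x)\big).
\end{equation}
Let $A_{j,11}(u)$ be the $u$-$u$ block of $A_j(u,0,0)$. The \emph{reduced system} and the \emph{initial layer} are defined by
\begin{gather}
\partial_t\bar u+\sum_jA_{j,11}(\bar u)\,\partial_j\bar u=0,\qquad \bar u(0)=u_0,\label{eq:reduced}\\
\partial_t v^L=q(u_0,0,v^L),\qquad v^L(0)=v_0 .\label{eq:layer}
\end{gather}
The profile is \emph{admissible} if, for each $x$, we have $(u_0(x),0,0)\in\Omega$, the solution of \eqref{eq:layer} exists in $\Omega$ for all $t\ge0$, and $v^L(t,x)\to0$ as $t\to\infty$. No smallness is required.

\begin{definition}[Convergence]\label{def:conv}
The system \eqref{eq} is \emph{convergent in $G^s$} if, for every admissible profile in $G^s$, there is $T>0$ with the following properties. The problem \eqref{eq:reduced} has a $G^s$ solution $\bar u$ on $[0,T]$. For small $\eps$, the problem \eqref{eq}, \eqref{eq:data} has a $G^s$ solution $U^\eps$ on $[0,T]$. Finally, as $\eps\to0$,
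\[
U^\eps(t,x)-\big(\bar u(t,x),0,v^L(t/\eps,x)\big)\to0\quad\text{uniformly on }[0,T]\times\bT^d .
\]
\end{definition}

\subsection{Stability conditions}

The symbol of the frozen linearized problem is
\[
H(U,\xi,\eta):=\eta\,Q'(U)-iA(U,\xi),
\]
where $\eta\ge0$ plays the role of $1/\eps$.

\begin{definition}[Von Neumann condition]
The system \eqref{eq} satisfies the \emph{von Neumann condition} if $H(U,\xi,\eta)$ has no eigenvalue with positive real part for any equilibrium state $U$, $\xi\in\bR^d$ and $\eta\ge0$.
\end{definition}

\begin{definition}[Order of stability]
The system \eqref{eq} is \emph{stable of order $\theta\ge0$} if for every compact $K\subset\Omega$ there is $C$ such that
\begin{equation}\label{eq:stab}
\norm{e^{tH(U,\xi,\eta)}}\le C(1+t|\xi|)^\theta,\qquad t\ge0,\quad\xi\in\bR^d,
\end{equation}
both for equilibrium states $U\in K$ with $\eta\ge0$, and for all $U\in K$ with $\eta=0$.
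\end{definition}

Stability of order $0$ means stiff well-posedness at equilibrium states and strong hyperbolicity elsewhere, with locally uniform constants. For a linear system it is the stability hypothesis of \cite{JinLi,LS}. It follows from Yong's structural stability conditions.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item For $\eta=0$, the bound \eqref{eq:stab} always holds with $\theta=n-1$.
\item The von Neumann condition is equivalent to stability of order $n-1$.
\item If \eqref{eq} is stable of order $\theta$, then $\norm{\exp(-it\sum_j\xi_jA_{j,11}(u))}\le C(1+t|\xi|)^\theta$, locally uniformly in $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an $n\times n$ matrix $M$ has its spectrum in the closed left half-plane, its Schur form gives $\norm{e^{tM}}\le C_n(1+t\norm M)^{n-1}$. This proves the first claim. Under the von Neumann condition, it also proves \eqref{eq:stab} in any region $|\xi|\ge c_1\eta$ with $c_1>0$.

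For $|\xi|\le c_1\eta$ with $c_1$ small, $H/\eta$ is a small perturbation of $Q'(U)$. The imaginary eigenvalues $i\omega$ of $Q'(U)$, including zero, are semi-simple and independent of $U$. The Riesz projection $P_\omega$ of $H/\eta$ for the eigenvalues near $i\omega$ is therefore bounded, and $M=(H-i\eta\omega)P_\omega=O(|\xi|)$. The bound above, applied to this $M$, controls $e^{tH}P_\omega$. The remaining part of $e^{tH}$ is bounded, as one sees by integrating the resolvent of $H/\eta$ over a fixed contour in the open left half-plane. This proves the second claim, the converse implication being clear.

For the third claim, fix $\xi$ and write $e^{tH}(a,0,0)=(Z_1,Z_2)$, where $Z_2$ collects the $w$ and $v$ components. On bounded time intervals this solution is bounded uniformly in $\eta$. Since $Z_2'=\eta\tilde BZ_2+O(1)$ with $\tilde B$ invertible, we have $\int_0^tZ_2=O(1/\eta)$. The integrated equation for $Z_1$ and Gr\"onwall's inequality then give $Z_1\to\exp(-it\sum_j\xi_jA_{j,11})a$ as $\eta\to\infty$.
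\end{proof}

Our main results are the following three theorems.

\begin{theorem}[Equivalence]\label{thm:equiv}
Let $1<s<2n/(2n-1)$. The system \eqref{eq} is convergent in $G^s$ if and only if it satisfies the von Neumann condition.
\end{theorem}

\begin{theorem}[Convergence and error estimate]\label{thm:conv}
Let \eqref{eq} be stable of order $\theta$, let
\[
1<s<\frac{2+2\theta}{1+2\theta},
\]
and let the profile be admissible and in $G^s$. Then \eqref{eq:reduced} has a $G^s$ solution on some time interval. If $\bar u$ is a $G^s$ solution on any interval $[0,T]$, then for all small $\eps$ the problem \eqref{eq}, \eqref{eq:data} has a unique $G^s$ solution $U^\eps$ on $[0,T]$, and
\begin{equation}\label{eq:error}
\sup_{0\le t\le T}\big\|U^\eps(t)-\big(\bar u(t),0,v^L(t/\eps)\big)\big\|_{X_\tau}\le C\eps,
\end{equation}
with $\tau,C>0$ independent of $\eps$. For $\theta=0$ this covers all $1<s<2$.
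\end{theorem}

\begin{theorem}[Sharpness]\label{thm:sharp}
There are $t_0>0$ and two systems of the form \eqref{eq}, both stable of order $0$, with the following properties. In both, $d=1$, the matrix $A_1$ is constant and diagonalizable over $\bR$, and $Q(u,v)=(0,B(u)v)$ with $B(u)$ affine in $u$ and invertible. The reduced systems are decoupled transport equations with constant speeds, and smooth solutions are global for each $\eps$.
\begin{enumerate}
\item The first system satisfies (A1) and (A2). There is a datum $(u_0,0)$, belonging to $G^s$ for every $s>2$, such that
\begin{equation}\label{eq:diverge}
\lim_{\eps\to0}\norm{u^\eps(t)}_{L^2}=\infty
\end{equation}
for all $t\in(0,t_0]$. For every $t_1\in(0,t_0)$ there is a datum $(u_0,0)\in G^2$ such that \eqref{eq:diverge} holds for all $t\in[t_1,t_0]$.
\item In the second system, $B(u)$ has the eigenvalues $\pm i$ on one hyperplane, and its eigenvalues have negative real parts elsewhere. There is a datum $(u_0,0)$, belonging to $G^s$ for every $s>1$, such that \eqref{eq:diverge} holds for all $t\in(0,t_0]$.
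\end{enumerate}
\end{theorem}

With one relaxing variable, Theorem~\ref{thm:equiv} shows that the classical condition of Whitham and Liu is exactly the condition for nonlinear convergence.

\begin{corollary}\label{cor}
Suppose that $w$ is absent and $v$ is scalar, and let $1<s<2n/(2n-1)$. Then \eqref{eq} is convergent in $G^s$ if and only if, at every equilibrium state and for every $\xi$, the eigenvalues $\bar\lambda_k$ of $\sum_j\xi_jA_{j,11}$ are real and interlace the eigenvalues $\lambda_k$ of $A(U,\xi)$:
\[
\lambda_1\le\bar\lambda_1\le\lambda_2\le\dots\le\bar\lambda_{n-1}\le\lambda_n .
\]
\end{corollary}

\begin{proof}
Let $P$ and $\bar P$ be the monic characteristic polynomials of $A(U,\xi)$ and $\sum_j\xi_jA_{j,11}$. Then
\[
\det(-i\lambda-H)=(-i)^n\big(P(\lambda)+i\eta|B|\bar P(\lambda)\big).
\]
Cancel the common factor of $P$ and $\bar P$, whose roots are real. By the Hermite--Biehler theorem \cite[Section~6.3]{RS}, for $\eta>0$ there is no root with $\Im\lambda>0$ exactly when the roots of $\bar P$ are real and interlace those of $P$.
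\end{proof}

\begin{remark}
For the Jin--Xin model $u_t+v_x=0$, $v_t+a^2u_x=(f(u)-v)/\eps$ with $a>0$, the same determinant is, up to sign, the product of the polynomials $\lambda^2-a^2\xi^2+i\eta(\lambda-\xi\bar\lambda)$ over the eigenvalues $\bar\lambda$ of $f'(u)$. The model is thus convergent exactly when all these eigenvalues lie in $[-a,a]$. The conservation law need not have an entropy, and $f'(u)$ need not be diagonalizable.
\end{remark}

\begin{remark}
Theorem~\ref{thm:conv} asks for more regularity than the theorems of \cite{JinLi,Yong99}. The first part of Theorem~\ref{thm:sharp} shows that this cannot be avoided under frozen stability alone. The second part shows that (A2) cannot be weakened to invertibility of the fast block, although invertibility is enough in the linear theorem of \cite{JinLi}. The factor $\eps$ in \eqref{eq:data} is also needed. For $u_t+u_x+\partial_x|w|^2=0$, $w_t=Jw/\eps$, oscillations of size one change the limit equation.
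\end{remark}

\section{Proof of Theorem~\ref{thm:conv}}\label{sec:conv}

\subsection{Basic ideas in the proof}

As in \cite{Strang,Yong99}, we build an approximate solution and estimate its difference $W$ from the exact one. We use a Gevrey weight with decreasing radius, as in \cite{LO}. It adds a damping of order $\mu^\sigma$ at frequencies of size $\mu$. By \eqref{eq:stab}, the damped frozen problem then gains a factor $\mu^{\theta-\sigma(1+\theta)}$. The condition on $s$ says that this gain exceeds half a derivative, so all errors of order $1/2$ can be absorbed.

There are two kinds of such errors. The first comes from freezing the symbol on windows of width $\mu^{1/2}$, the usual wave packet scale \cite{CF,Met14}. The second arises because the solution lies at a distance of about $\eps$ from equilibrium, where stability of the full symbol is not assumed. We may move the state back to equilibrium at the cost $\eps\mu$, or discard the source at the cost $1/\eps$. Since
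\[
\min\{\eps\mu,\,1/\eps\}\le\mu^{1/2},
\]
one choice is always acceptable. Low and high frequencies are therefore separated at $\mu=\eps^{-2}$.

Conjugation by the Gevrey weight replaces the coefficients by their Taylor polynomials at complex points. This device is familiar from weakly hyperbolic systems without stiffness \cite{Bronshtein,CNR}. There the symbol has real spectrum, which fails for our dissipative symbol. Lemma~\ref{lem:complex} gives the required bound, uniformly in $\eps$, by subharmonicity.

Throughout this section, we define $\delta$ by
\[
\sigma(1+\theta)-\theta=\tfrac12+2\delta,\qquad\text{so that}\quad 0<\delta<\tfrac14,\quad \tfrac12<\sigma<1 .
\]
We fix an integer $N$ with $N+1\ge\max\{2\theta+3,\,1/(2-2\sigma)\}$ and set $m=N+2d+4$.

\subsection{Frequency localization}

Let $\ell\ge36$ be a large parameter and $\jb\xi=(\ell^2+|\xi|^2)^{1/2}$. For $\nu>0$, let $\partial_j^\nu$ be the central difference quotient with step $\nu$. Its symbol is $i\xi_j^\nu$, where $\xi_j^\nu=\nu^{-1}\sin(\nu\xi_j)$. Constants $C$, $c$ and those implied by $O(\cdot)$ are independent of $\ell$, $\nu$, $\xi$ and $\eps$. Constants $C_\ell$ may depend on $\ell$.

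For a sequence $g$ on $\bZ^d$, put
\[
|g|_*:=\sup_{\xi\in\bR^d}\Big(\sum_{|k-\xi|\le\jb\xi^{1/2}}|g(k)|^2\Big)^{1/2}.
\]
Let $0<\tau\le\tau_0\le1$. We measure unknowns and coefficients, respectively, in the norms
\[
\norm f_\tau:=\big|\jb k^me^{\tau\jb k^\sigma}\hat f\,\big|_*,\qquad
[a]_\tau:=\big|(1+|k|)^me^{\tau|k|^\sigma}\hat a\,\big|_* .
\]
Since $|\cdot|_*$ lies between the supremum norm and the Euclidean norm of sequences,
\begin{equation}\label{eq:norms}
\begin{gathered}
\norm f_{X_\tau}+\norm f_{C^{N+1}}\le C[f]_\tau\le C\norm f_\tau,\\
[f]_\tau+[\nabla f]_\tau\le C\norm f_{X_{2\tau_0}},\qquad
\norm{\jb D^{\theta+1}f}_\tau\le C_\ell\norm f_{X_{2\tau_0}} .
\end{gathered}
\end{equation}

Fix $\xi\in\bR^d$ and write $\mu=\jb\xi$. Let $\chi:\bR^d\to[0,1]$ have Lipschitz constant $\mu^{-1/2}$, with $\chi(k)=1$ for $|k-\xi|\le\mu^{1/2}$ and $\chi(k)=0$ for $|k-\xi|\ge2\mu^{1/2}$. Define
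\[
E:=\mu^m\chi(D)e^{\tau\jb D^\sigma},\qquad
y:=\tau\nabla_\xi\jb\xi^\sigma,\qquad
a^\sharp:=\sum_{j=0}^N\frac{(-iy\cdot\nabla_x)^ja}{j!} .
\]
Thus $|y|\le\tau\mu^{\sigma-1}$, and $a^\sharp(x)$ is the Taylor polynomial of $a$ at $x$, evaluated at $x-iy$.

\begin{lemma}\label{lem:loc}
The norms $\norm f_\tau$ and $\sup_\xi\norm{Ef}_{L^2}$ are equivalent, uniformly in $\ell$ and $\tau$. Moreover,
\begin{align}
\norm{af}_\tau&\le C[a]_\tau\norm f_\tau,\label{eq:prod}\\
\norm{E(af)-a^\sharp Ef}_{L^2}&\le C\mu^{-1/2}\big([a]_\tau+[\nabla a]_\tau\big)\norm f_\tau,\label{eq:com0}\\
\norm{E(a\,\partial_j^\nu f)-i\xi_j^\nu a^\sharp Ef}_{L^2}&\le C\mu^{1/2}[a]_\tau\norm f_\tau .\label{eq:com1}
\end{align}
In particular, $\norm{E(a\,\partial^\nu_jf)}_{L^2}\le C\mu[a]_\tau\norm f_\tau$.
\end{lemma}

The proof is given in Appendix~\ref{app}.

\subsection{Matrix exponentials at complex points}

Let $\Pi$ be the inclusion $v\mapsto(0,0,v)$. In this subsection and the next, we fix a compact set $K\subset\Omega$ and a number $M$, and consider
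\begin{equation}\label{eq:G}
G(x)=H(V(x),\zeta,\eta),\qquad V:\bT^d\to K,\quad\norm V_{C^{N+1}}\le M,\quad|\zeta|\le\mu .
\end{equation}
We assume that \emph{either $\eta=0$, or $\eta>0$ and all values of $V$ are equilibrium states}. When $\eta=0$, only the case $\eta=0$ of \eqref{eq:stab} is used.

\begin{lemma}\label{lem:complex}
There are $C_*,c,y_0>0$, independent of $V$, $\zeta$, $\mu$ and $\eta$, such that for $|y|\le y_0$ and $t\ge0$,
\begin{align}
\norm{e^{tG^\sharp}}&\le C_*(1+\mu t)^\theta e^{C_*\mu|y|t},\label{eq:exp}\\
\eta\norm{e^{tG^\sharp}\Pi}&\le C_*\mu(1+\mu t)^\theta e^{C_*\mu|y|t}+C_*\eta e^{-c\eta t}.\label{eq:expPi}
\end{align}
\end{lemma}

\begin{proof}
Write $y=|y|\mathbf e$ with $|\mathbf e|=1$. Let $P(\omega)$ be the Taylor polynomial of degree $N$ of $\omega\mapsto G(x+\omega\mathbf e)$, so that $G^\sharp(x)=P(-i|y|)$. For complex $\omega$ with $|\omega|\le y_0\le1$, we have $P(\omega)=\eta Q_\omega+O(\mu)$. If $\eta>0$, then
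\[
Q_\omega=\begin{pmatrix}0&0&0\\0&J&0\\0&O(1)&B_\omega\end{pmatrix},\qquad\norm{e^{tB_\omega}}\le Ce^{-ct},
\]
provided $y_0$ is small, and so $e^{tQ_\omega}$ is bounded. For every $\eta\ge0$, Gr\"onwall's inequality gives
\begin{equation}\label{eq:crude}
\norm{e^{tP(\omega)}}\le Ce^{C\mu t},\qquad|\omega|\le y_0 .
\end{equation}
Since $P(\omega)\Pi=\eta\Pi B_\omega+O(\mu)$, the matrix $Z(t)=e^{tP(\omega)}\Pi$ satisfies $Z'=\eta ZB_\omega+e^{tP(\omega)}O(\mu)$. Therefore
\begin{equation}\label{eq:column}
\eta\norm{e^{tP(\omega)}\Pi}\le C\eta e^{-c\eta t}+C\mu\sup_{t'\le t}\norm{e^{t'P(\omega)}} .
\end{equation}
Thus \eqref{eq:expPi} follows from \eqref{eq:exp}. Taking $\omega=0$ shows that \eqref{eq:column} also holds for $G$ at any real point.

For real $\omega$,
\[
P(\omega)-G(x+\omega\mathbf e)=O(\mu|\omega|^{N+1})+\eta\Pi\,O(|\omega|^{N+1}).
\]
Put $F(t)=\sup_{t'\le t}e^{-\mu\omega^2t'}\norm{e^{t'P(\omega)}}$. Duhamel's formula, \eqref{eq:stab} and \eqref{eq:column} give
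\[
F(t)\le C(1+\mu t)^\theta+C|\omega|^{N+1}F(t)\int_0^t\big(\mu(1+\mu t')^\theta+\eta e^{-c\eta t'}\big)e^{-\mu\omega^2t'}\,\rd t' .
\]
The integral is $O(|\omega|^{-2-2\theta})$, and $N+1\ge2\theta+3$. After decreasing $y_0$, we obtain
\begin{equation}\label{eq:real}
\norm{e^{tP(\omega)}}\le C(1+\mu t)^\theta e^{\mu\omega^2t},\qquad-y_0\le\omega\le y_0 .
\end{equation}

The function $\omega\mapsto\log\norm{e^{tP(\omega)}}$ is subharmonic. On the lower half of the disc $|\omega|\le y_0$, the function $\Re(\omega^2)-2y_0\Im\omega$ is harmonic. It equals $\omega^2$ on the diameter and is at least $y_0^2$ on the arc. By \eqref{eq:crude}, \eqref{eq:real} and the maximum principle,
\[
\log\norm{e^{tP(\omega)}}\le\log\big(C(1+\mu t)^\theta\big)+C\mu t\big(\Re(\omega^2)-2y_0\Im\omega\big)
\]
on this half-disc. Setting $\omega=-i|y|$ proves \eqref{eq:exp}.
\end{proof}

\subsection{Estimate on one frequency window}

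Let $\rho\ge1$ be a continuous function on $[0,T]$ with $\int_0^T\rho\le M$. It will measure how fast the coefficients vary in time. We choose the radius
\begin{equation}\label{eq:tau}
\tau(t):=\tau_0\exp\Big(-(C_*+1)\int_0^t\rho\Big)\ \ge\ \tau_*:=\tau_0e^{-(C_*+1)M}.
\end{equation}
From now on, $E$, $y$ and $\sharp$ are formed with $\tau=\tau(t)$. We take $\ell$ so large that $|y|\le y_0$. The next proof uses the freezing method for ordinary differential equations \cite{Coppel}.

\begin{lemma}\label{lem:freeze}
Let $G(t,x)$ be as in \eqref{eq:G} for each $t$, with $\zeta$ and $\eta$ fixed, and suppose that $\norm{\partial_tV}_{C^N}\le M\rho\mu^\delta$. Let $z\in C^1([0,T'];L^2)$, with $T'\le T$, solve
\begin{equation}\label{eq:z}
\partial_tz=(G^\sharp+\tau'\mu^\sigma)z+r_1+\eta\Pi r_2 .
\end{equation}
Suppose that, for some number $S$ and all $t\le T'$,
\[
\norm z_{L^2}\le S,\qquad\norm{r_1}_{L^2}\le\rho\mu^{1/2+\delta}S,\qquad\norm{r_2}_{L^2}\le\mu^{-1/2}S .
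\]
Then $\norm{z(t)}_{L^2}\le C\mu^\theta\norm{z(0)}_{L^2}+C\mu^{-\delta}S$ for $t\le T'$.
\end{lemma}

\begin{proof}
Fix $t$. For $t'\le t$, put $h=\int_{t'}^t\rho\ge t-t'$ and
\[
\Phi(t')=e^{-(\tau(t')-\tau(t))\mu^\sigma}e^{(t-t')G^\sharp(t,x)} .
\]
For each $x$, Duhamel's formula reads
\[
z(t)=\Phi(0)z(0)+\int_0^t\Phi(t')\Big[\big(G^\sharp(t')-G^\sharp(t)\big)z(t')+r_1(t')+\eta\Pi r_2(t')\Big]\rd t' .
\]
By \eqref{eq:tau}, $\tau(t')-\tau(t)\ge(C_*+1)\tau(t)h$. Also $\mu|y(t)|\le\tau(t)\mu^\sigma$. With $\gamma=\tau_*\mu^\sigma$ and $\psi(h)=(1+\mu h)^\theta e^{-\gamma h}$, Lemma~\ref{lem:complex} gives
\[
\norm{\Phi(t')}\le C\psi(h),\qquad\eta\norm{\Phi(t')\Pi}\le C\mu\psi(h)+C\eta e^{-c\eta(t-t')}e^{-\gamma h},
\]
uniformly in $x$. Only the $v$ rows of $Q'$ are non-constant, and $|\partial_ty|\le C\rho$. Hence
\[
G^\sharp(t')-G^\sharp(t)=O(\mu^{1+\delta}h)+\eta\Pi\,O(\mu^\delta h).
\]
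Using $\rd h=-\rho\,\rd t'$, $\rho\ge1$ and $\psi\le C\mu^\theta$, we find
\begin{multline*}
\norm{z(t)}_{L^2}\le C\mu^\theta\norm{z(0)}_{L^2}+CS\int_0^\infty\psi(h)\big(\mu^{1+\delta}h+\mu^{1/2+\delta}\big)\rd h\\
+CS\sup_{h\ge0}e^{-\gamma h}\big(\mu^\delta h+\mu^{-1/2}\big).
\end{multline*}
Now $\int\psi\le C\mu^\theta\gamma^{-1-\theta}\le C\mu^{-1/2-2\delta}$, and similarly $\int h\psi\le C\mu^{-1/2-2\delta-\sigma}$. The supremum is at most $C\mu^{\delta-\sigma}+\mu^{-1/2}$. Since $\sigma>1/2>2\delta$, the lemma follows.
\end{proof}

\subsection{Approximate solution}

We now set $\eta=1/\eps$. Fix an admissible profile and a $G^s$ solution $\bar u$ of \eqref{eq:reduced} on $[0,T]$, and write $\bar U=(\bar u,0,0)$. Let $Jw_1$ be the $w$ component of $\sum_jA_j(\bar U)\partial_j\bar U$. Define
\[
U^a:=\big(\bar u,\ \eps w_1,\ v^L(t/\eps)\big),\qquad
R:=\partial_tU^a+\sum_jA_j(U^a)\partial_jU^a-\eta Q(U^a).
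\]

\begin{lemma}\label{lem:approx}
For small $\eps$, the values of $U^a$ lie in a fixed compact subset of $\Omega$. There are $c>0$ and $\tau_0\in(0,1]$ such that, with
\[
\rho(t):=1+\eta e^{-c\eta t},
\]
the following bounds hold in $X_{2\tau_0}$ for $0\le t\le T$ and $F\in\{A_j,q,Q'\}$:
\begin{gather*}
U^a,\ \nabla U^a=O(1),\qquad\partial_tU^a=O(\rho),\\
F(U^a)-F(\bar U)=O(\eps\rho),\qquad(\partial^\alpha F)(U^a)=O(C^{|\alpha|}\alpha!),\\
R=R_1+\Pi R_2,\qquad R_1=O(\eps\rho),\qquad R_2=O(1).
\end{gather*}
\end{lemma}

\begin{proof}
We decrease the radius finitely many times. By \eqref{eq:reduced} and \eqref{eq:comp}, the functions $\bar u$, $w_1$ and their first derivatives in $(t,x)$ are bounded in some $X_\tau$.

The rest point $v=0$ of $v'=q(u,0,v)$ is exponentially stable, uniformly for complex $u$ near the range of $u_0$. By admissibility and compactness, the flow is holomorphic and $O(e^{-ct})$ on a fixed complex neighborhood of the range of $(u_0,v_0)$. So $v^L(t)=O(e^{-ct})$ in some $X_\tau$ by \eqref{eq:comp}, and $(u_0,0,v^L)$ stays in a compact subset of $\Omega$.

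Fix a small $t_*>0$. For $t\le t_*$, $U^a$ is close to $(u_0,0,v^L(\eta t))$. For $t\ge t_*$ and small $\eps$, it is close to $\bar U$. This gives the compact set. The bounds on $U^a$, its derivatives and $(\partial^\alpha F)(U^a)$ now follow from \eqref{eq:comp} and \eqref{eq:layer}. Next, $U^a-\bar U=O(\eps\rho)$. When $\eps\rho$ is small, Taylor expansion about $\bar U$ gives $F(U^a)-F(\bar U)=O(\eps\rho)$. Otherwise this bound holds because both terms are bounded.

By \eqref{eq:reduced} and the choice of $w_1$, the $u$ and $w$ components of $R$ are those of
\[
(0,\eps\partial_tw_1,0)+\sum_j\big(A_j(U^a)\partial_jU^a-A_j(\bar U)\partial_j\bar U\big)=O(\eps\rho).
\]
The $v$ component is
\[
\eta\big[q(u_0,0,v^L(\eta t))-q(\bar u,0,v^L(\eta t))\big]+O(1).
\]
For $t\le t_*$ the bracket is $O(te^{-c\eta t})=O(\eps)$, because $\bar u-u_0=O(t)$ and $q_u(u,0,0)=0$. For $t\ge t_*$ each of its two terms is $O(e^{-c\eta t_*})=O(\eps)$.
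\end{proof}

We allow slightly more general data than \eqref{eq:data}, namely any real family
\begin{equation}\label{eq:data2}
U^\eps(0)=(u_0,0,v_0)+O(\eps)\quad\text{in some }X_\tau .
\end{equation}
Write the solution as $U=U^a+W$. After decreasing $\tau_0$, we have $W(0)=O(\eps)$ in $X_{2\tau_0}$. In the equation for $W$ we replace $\partial_jW$ by $\partial_j^\nu W$, which gives
\begin{equation}\label{eq:W}
\partial_tW+\sum_jA_j(U)\partial_j^\nu W=\eta Q'(\bar U)W+f+\eta\Pi g-R,
\end{equation}
where
\begin{align*}
f&=\eta\big(Q'(U^a)-Q'(\bar U)\big)W-\sum_j\big(A_j(U)-A_j(U^a)\big)\partial_jU^a,\\
g&=q(U)-q(U^a)-q'(U^a)W .
\end{align*}
Suppose that $W$ solves \eqref{eq:W} on $[0,T']\subset[0,T]$ and that
\begin{equation}\label{eq:boot}
S_0:=\sup_{t\le T'}\norm{W(t)}_{\tau(t)}\le\eps^{1-\delta}.
\end{equation}
For small $\eps$, we may expand in powers of $W$. Lemma~\ref{lem:approx}, \eqref{eq:norms} and \eqref{eq:prod} then give
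\begin{equation}\label{eq:nonlin}
\norm f_\tau\le C\rho S_0,\qquad\norm g_\tau\le C\eps^{1-\delta}S_0,\qquad
[A_j(U)-A_j(\bar U)]_\tau\le C(\eps\rho+\eps^{1-\delta}).
\end{equation}
Moreover, $U$ stays in a fixed compact set $K\subset\Omega$ and is bounded in $C^{N+1}$. Equation \eqref{eq:W} yields
\begin{equation}\label{eq:dtU}
\norm{\partial_tU}_{C^N}\le C(\rho+\eta^\delta).
\end{equation}
The constants here do not depend on the function $\tau(t)\le\tau_0$, and $\int_0^T\rho\le T+1/c$. We can therefore fix $K$ and $M$ first, and then define $\tau(t)$ by \eqref{eq:tau}. The parameter $\ell$ is chosen next, and $\eps$ last.

Put $z=EW$. This function has finitely many Fourier modes, and
\begin{equation}\label{eq:dtz}
\partial_tz=E\partial_tW+\tau'\mu^\sigma z+O(\rho\mu^{1/2}S_0)\quad\text{in }L^2,
\end{equation}
because $|\tau'|\le C\rho$ and $|\jb k^\sigma-\mu^\sigma|\le C\mu^{1/2}$ on the support of $\chi$. By \eqref{eq:norms},
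\begin{equation}\label{eq:forcing}
\mu^\theta\norm{z(0)}_{L^2}\le C_\ell\eps,\qquad\norm{ER_1}_{L^2}\le C_\ell\eps\rho,\qquad\norm{ER_2}_{L^2}\le C_\ell\mu^{-1/2}.
\end{equation}

\subsection{Low-frequency estimate}

\begin{lemma}\label{lem:low}
Assume \eqref{eq:boot}. If $\mu\le\eta^2$, then for $t\le T'$,
\begin{equation}\label{eq:window}
\norm{z(t)}_{L^2}\le C_\ell\eps+C\mu^{-\delta}S_0 .
\end{equation}
\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:freeze} with $G=H(\bar U,\xi^\nu,\eta)$ and $S=CS_0+C_\ell\eps$. By \eqref{eq:com1} and \eqref{eq:com0}, we have in $L^2$
\begin{align*}
E\sum_jA_j(\bar U)\partial_j^\nu W&=iA(\bar U,\xi^\nu)^\sharp z+O(\mu^{1/2}S_0),\\
\eta E\big(Q'(\bar U)W\big)&=\eta Q'(\bar U)^\sharp z+\eta\Pi\,O(\mu^{-1/2}S_0).
\end{align*}
In the second line we used that the $u$ and $w$ rows of $Q'$ are constant. Since $\eps\le\mu^{-1/2}$, the bound \eqref{eq:nonlin} gives
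\[
\big\|E\big((A_j(U)-A_j(\bar U))\partial_j^\nu W\big)\big\|_{L^2}\le C\mu(\eps\rho+\eps^{1-\delta})S_0\le C\rho\mu^{1/2+\delta}S_0 .
\]
We put this term into $r_1$, together with $Ef$, $-ER_1$, the remainder in the first line and the remainder in \eqref{eq:dtz}. We put $-\eps ER_2$ and the remainder in the second line into $r_2$.

Only $\eta\Pi Eg$ is left. If $\mu\le\eta$, then $\norm{Eg}_{L^2}\le C\mu^{-1/2}S_0$, and we put $Eg$ into $r_2$. If $\mu>\eta$, then $\eta\norm{Eg}_{L^2}\le C\mu^\delta S_0$, and we put $\eta\Pi Eg$ into $r_1$. Lemma~\ref{lem:freeze} and \eqref{eq:forcing} now give \eqref{eq:window}.
\end{proof}

\subsection{High-frequency estimate}

\begin{lemma}\label{lem:high}
Assume \eqref{eq:boot}. Then \eqref{eq:window} also holds for $\mu>\eta^2$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:freeze} with $G=H(U,\xi^\nu,0)$, so that there is no term $r_2$. The required bound on $\partial_tU$ follows from \eqref{eq:dtU}. By \eqref{eq:com1},
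\[
E\sum_jA_j(U)\partial_j^\nu W=iA(U,\xi^\nu)^\sharp z+O(\mu^{1/2}S_0).
\]
Since $\eta<\mu^{1/2}$, both $\eta E(Q'(\bar U)W)$ and $\eta\Pi Eg$ are $O(\mu^{1/2}S_0)$. Also $\norm{ER_2}_{L^2}\le C_\ell\eps$ by \eqref{eq:forcing}. Hence $E$ applied to the whole right-hand side of \eqref{eq:W} can be put into $r_1$, with $S=CS_0+C_\ell\eps$.
\end{proof}

\subsection{Finite speed of propagation}

The following lemma gives uniqueness, and it is used again in Section~\ref{sec:equiv}. It needs \eqref{eq:stab} only for $\eta=0$. The idea of deriving finite speed from a difference approximation is taken from \cite{Rauch}.

\begin{lemma}\label{lem:speed}
Fix $\eps$. Let $U$ and $\tilde U$ be $G^s$ solutions of \eqref{eq} on $[0,T]$ such that every segment from $U(t,x)$ to $\tilde U(t,x)$ lies in $\Omega$. Let $c_0\ge1+3a$, where $a=\sup\sum_j\norm{A_j(U)}$. Then $U(t,x)=\tilde U(t,x)$ whenever the distance from $x$ to the support of $\tilde U(0)-U(0)$ exceeds $c_0t$.
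\end{lemma}

\begin{proof}
In this proof, constants may depend on $\eps$. The difference $Z=\tilde U-U$ solves a linear system
\[
\partial_tZ+\sum_jA_j(U)\partial_jZ=bZ,
\]
where $Z$, $A_j(U)$ and $b$ belong to $C([0,T];X_{3\tau_0})$ for some $\tau_0\le1$. Let $Z^\nu$ solve the same system with $\partial_j^\nu$ in place of $\partial_j$ and the same initial value. This is a linear ordinary differential equation in $X_{2\tau_0}$.

The function $Z-Z^\nu$ solves the difference system with zero initial value and a forcing that is $O(\nu)$ in $X_{2\tau_0}$. Apply Lemmas~\ref{lem:loc} and \ref{lem:freeze} to $E(Z-Z^\nu)$ with $G=H(U,\xi^\nu,0)$ and $\rho=1$. The finite quantity $S_1=\sup_t\norm{Z-Z^\nu}_{\tau(t)}$ then satisfies $S_1\le C_\ell\nu+C\ell^{-\delta}S_1$. Taking $\ell$ large, we conclude that $Z^\nu\to Z$ uniformly as $\nu\to0$.

The $k$th term of the Picard series for $Z^\nu$ is supported within distance $k\nu$ of the support of $Z(0)$. Its supremum is at most $Ct^k(a/\nu+C)^k/k!$. At a point at distance $r>c_0t$ from that support, only the terms with $k\ge r/\nu$ contribute. For small $\nu$, each of them is at most $C(e/3)^k$, because $k!\ge(k/e)^k$. So $Z^\nu(t,x)\to0$.
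\end{proof}

\subsection{Asymptotic convergence and error estimate}

\begin{proposition}\label{prop}
For data \eqref{eq:data2} and small $\eps$, the system \eqref{eq} has a $G^s$ solution on $[0,T]$ that satisfies \eqref{eq:error}.
\end{proposition}

\begin{proof}
Assume \eqref{eq:boot}. Taking the supremum over $\xi$ in Lemmas~\ref{lem:low} and \ref{lem:high} gives $S_0\le C_\ell\eps+C\ell^{-\delta}S_0$. We fix $\ell$ with $C\ell^{-\delta}\le1/2$. Then, for small $\eps$,
\begin{equation}\label{eq:improved}
S_0\le2C_\ell\eps\le\tfrac12\eps^{1-\delta}.
\end{equation}

For fixed $\eps$ and $\nu$, \eqref{eq:W} is an ordinary differential equation in the Banach space with norm $\norm\cdot_\tau$. By \eqref{eq:prod}, its vector field is bounded and Lipschitz on the ball of radius $\eps^{1-\delta}$, uniformly for $\tau\le\tau_0$. Suppose that \eqref{eq:improved} holds on $[0,T']$. Solving from time $T'$ in the norm $\norm\cdot_{\tau(T')}$, we extend $W$ inside this ball by a time step independent of $T'$. Since $\tau(t)$ decreases, \eqref{eq:boot} holds on the longer interval, and hence so does \eqref{eq:improved}. Starting from $T'=0$, we reach $T$ in finitely many steps.

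These solutions are $O(\eps)$ in $X_{\tau_*}$ and Lipschitz in time with values in $C^0$, uniformly in $\nu$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T];X_{\tau_*/2})$ as $\nu\to0$. The limit $W$ is $O(\eps)$ in that space, and $U^a+W$ solves \eqref{eq}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Proposition~\ref{prop} gives the existence of $U^\eps$ and the estimate \eqref{eq:error}. Two $G^s$ solutions that agree at some time satisfy the hypothesis of Lemma~\ref{lem:speed} for a short time afterwards. Uniqueness follows by continuation.

It remains to solve \eqref{eq:reduced} locally. Results of this kind go back to \cite{Kajitani}, and here the claim follows from Proposition~\ref{prop}. Consider the system
\[
\partial_tu+\alpha\sum_jA_{j,11}(u)\partial_ju=0,\qquad\partial_t\alpha=0 .
\]
It has the form \eqref{eq} with no fast variables, and it is stable of order $\theta$ by Lemma~\ref{lem:alg}. It has the stationary solution $(u,\alpha)=(u_0,0)$ on $[0,1]$. By Proposition~\ref{prop}, it has a $G^s$ solution on $[0,1]$ with data $(u_0,\eps)$ for some $\eps>0$. Then $u(t/\eps,x)$ solves \eqref{eq:reduced} on $[0,\eps]$.
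\end{proof}

\section{Proof of Theorem~\ref{thm:equiv}}\label{sec:equiv}

Sufficiency follows from Lemma~\ref{lem:alg} and Theorem~\ref{thm:conv} with $\theta=n-1$. For necessity, we first turn a growing mode into an exact solution, using a power series in the spirit of \cite{Grenier,Met05}. We then place infinitely many rescaled copies of it in one initial profile.

\begin{lemma}\label{lem:unstable}
Suppose that the von Neumann condition fails at an equilibrium state $U_*$. Then for some $\eta_0>0$, the system \eqref{eq} with $\eps=1/\eta_0$ has analytic solutions $U_*+Y(t,x)$ on $(-\infty,0]\times\bT^d$ with $Y(0,\cdot)\not\equiv0$ and $\sup|Y|$ arbitrarily small. For each $t>0$, they satisfy
\begin{equation}\label{eq:tiny}
\lim_{j\to\infty}j\,\norm{Y(-jt,j\,\cdot)}_{X_1}=0 .
\end{equation}
\end{lemma}

\begin{proof}
By homogeneity and continuity, $H(U_*,\xi,\eta_0)$ has an eigenvalue with positive real part for some $\xi\in\bZ^d\setminus\{0\}$ and $\eta_0>0$. For $k\in\bZ$, let $\Gamma(k)$ be the largest real part of an eigenvalue of $H(U_*,k\xi,\eta_0)$. Then $\Gamma$ is even, $\Gamma(0)\le0$, and $\Gamma(k)=o(|k|)$ by (A1). Replace $\xi$ by $k\xi$, where $k$ is the largest positive integer that maximizes $\Gamma(k)/k$. After this change,
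\[
\Gamma(1)>0,\qquad\Gamma(k)<|k|\,\Gamma(1)\quad\text{for }|k|\ge2 .
\]
Let $\lambda$ be an eigenvalue of $H(U_*,\xi,\eta_0)$ with $\Re\lambda=\Gamma(1)$, and let $\mathbf e$ be an eigenvector. We look for
\[
Y=\sum_{a+b\ge1}Y_{ab}\,\zeta^a\bar\zeta^{\,b},\qquad\zeta=e^{\lambda t+i\xi\cdot x},\qquad Y_{ba}=\overline{Y_{ab}},\qquad Y_{10}=\alpha\mathbf e,
\]
where $a,b\ge0$ and $\alpha>0$ is small. The equation becomes $L_{ab}Y_{ab}=\mathcal N(Y)_{ab}$ for $a+b\ge2$, where
\begin{align*}
L_{ab}&=a\lambda+b\bar\lambda-H(U_*,(a-b)\xi,\eta_0),\\
\mathcal N(Y)&=\eta_0\big(Q(U_*+Y)-Q'(U_*)Y\big)-\sum_j\big(A_j(U_*+Y)-A_j(U_*)\big)\partial_jY .
\end{align*}
Each $L_{ab}$ is invertible, since $\Gamma(a-b)<(a+b)\Re\lambda$. Moreover, $L_{ab}/(a+b)$ is within $O(1/(a+b))$ of the compact family
\[
\Re\lambda+i\omega\big(\Im\lambda+A(U_*,\xi)\big),\qquad-1\le\omega\le1,
\]
whose members are invertible by (A1). Thus $\norm{L_{ab}^{-1}}\le C/(a+b)$.

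The derivative in $\mathcal N(Y)_{ab}$ costs at most a factor $|\xi|(a+b)$. In the algebra norm $\sum|Y_{ab}|$, the map $Y\mapsto(L_{ab}^{-1}\mathcal N(Y)_{ab})$ therefore has size $O(\alpha^2)$ and Lipschitz constant $O(\alpha)$ on balls of radius $O(\alpha)$. The contraction principle gives a solution $Y=2\alpha\Re(\zeta\mathbf e)+O(\alpha^2)$, analytic for $t<0$. We replace $Y(t)$ by $Y(t-1)$. Finally,
\[
\norm{Y(-jt,j\,\cdot)}_{X_1}\le C\sum_{k\ge1}\exp\big((jk|\xi|)^\sigma-jkt\Re\lambda\big),
\]
and the right-hand side is exponentially small in $j$ because $\sigma<1$.
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:equiv}]
Suppose that \eqref{eq} is convergent in $G^s$ and that the von Neumann condition fails at $U_*$. By the first part of Lemma~\ref{lem:alg}, Lemma~\ref{lem:speed} is available for this $s$. Fix a closed ball $\cB\subset\Omega$ centered at $U_*$, and put $c_0=1+3\sup_\cB\sum_j\norm{A_j}$. Take $Y=(Y^u,Y^w,Y^v)$ from Lemma~\ref{lem:unstable} with $U_*+Y\in\cB$.

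Choose disjoint balls $D_k\subset\bT^d$ with radii $r_k\to0$, and put $t_k=r_k/(4c_0)$. Choose cutoffs $\chi_k\in X_1$ that are supported in $D_k$ and equal to $1$ on the concentric ball of radius $r_k/2$. For increasing integers $j_k$, set $\eps_k=1/(j_k\eta_0)$ and define the profile
\[
(u_0,w_0,v_0)(x)=U_*+\sum_k\chi_k(x)\,\big(Y^u,\ \eps_k^{-1}Y^w,\ Y^v\big)(-j_kt_k,\,j_kx).
\]
By \eqref{eq:tiny}, we can choose $j_k$ so that $j_kr_k\to\infty$ and the $k$th term has $X_1$ norm at most $2^{-k}\alpha_0$, with $\alpha_0$ as small as we like. For small $\alpha_0$ the profile is admissible, and $|v^L(t,x)|\le C|v_0(x)|$.

Let $U^{\eps_k}$ be the solutions given by Definition~\ref{def:conv}. Uniform convergence and the continuity of $\bar u$ imply
\begin{equation}\label{eq:near}
\sup_{x\in D_k}|U^{\eps_k}(t_k,x)-U_*|\to0 .
\end{equation}
They also imply that $U^{\eps_k}\in\cB$ on $[0,t_k]\times\bT^d$ for large $k$, if $\alpha_0$ is small.

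On the other hand, $U_*+Y(j_k(t-t_k),j_kx)$ solves \eqref{eq} with $\eps=\eps_k$. It has the same initial value as $U^{\eps_k}$ wherever $\chi_k=1$. By Lemma~\ref{lem:speed},
\[
U^{\eps_k}(t_k,x)=U_*+Y(0,j_kx)
\]
on the concentric ball of radius $r_k/4$. For large $k$, this ball contains a full period cell of $Y(0,j_k\,\cdot)$. The supremum in \eqref{eq:near} is then at least $\sup|Y(0,\cdot)|>0$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

A matrix built from creation and annihilation operators can have a positive eigenvalue even though its symbol is uniformly stable. This harmonic oscillator mechanism is the one behind M\'etivier's example of an ill-posed, strongly hyperbolic system in two dimensions \cite{Met14}. We realize it in one dimension through the source term, and we add a damping that leaves the problem exactly solvable.

\subsection{The two systems}

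Let $\kappa=1$ for the first system and $\kappa=0$ for the second. The slow variables are $a\in\bR$ and $p,r\in\bC$. The fast variables are $W,Y\in\bC^3$. Complex unknowns are regarded as pairs of real ones. Put
\[
\beta=a+\eps\partial_x-i\kappa,\qquad\beta^*=a-\eps\partial_x+i\kappa,\qquad
L=\begin{pmatrix}0&2\beta&0\\-2\beta^*&0&\beta\\0&\beta^*&0\end{pmatrix}.
\]
With $e_2=(0,1,0)^\top$, the system is
\begin{equation}\label{eq:example}
\begin{gathered}
\partial_ta=0,\qquad\partial_tp+2\partial_xp=0,\qquad\partial_tr=\partial_xW_3,\\
\eps\partial_tW=(L+i)W-\beta^*Y+\eps(\partial_xp)e_2,\\
\eps\partial_tY=(L+i-1)Y+\beta W .
\end{gathered}
\end{equation}
It has the form required in Theorem~\ref{thm:sharp}. The constant principal part for $(p,r,W,Y)$ has the eight distinct speeds $2$, $0$, $\pm1$, $\pm\sqrt3\pm1$. The reduced system is $\partial_ta=0$, $\partial_tp+2\partial_xp=0$, $\partial_tr=0$. Once $a$ is given, \eqref{eq:example} is linear, so its smooth solutions are global.

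\begin{lemma}
Both systems are stable of order $0$, and $B$ is invertible. The eigenvalues of $B$ have negative real parts unless $\kappa=0$ and $a=0$. In that case $B$ has the eigenvalues $\pm i$.
\end{lemma}

\begin{proof}
By homogeneity and continuity we may take $\eta=1$. Let $a$ range over a compact set. The symbol of the real system is a direct sum of zero, the symbol of the complex system for $(p,r,W,Y)$, and the conjugate of the latter at $-\xi$. So it suffices to treat the complex system.

Freezing replaces $\beta$ by the number $a+i(\xi-\kappa)$, and $\beta^*$ by its conjugate. The symbol of the $(W,Y)$ block is
\[
K=i+I_2\otimes L(\beta)+D(\beta)\otimes I_3,\qquad D(\beta)=\begin{pmatrix}0&-\bar\beta\\\beta&-1\end{pmatrix}.
\]
The matrix $L(\beta)$ is unitarily similar to $|\beta|L(1)$, and $L(1)$ has the simple eigenvalues $0$, $\pm i\sqrt3$. Also $D+D^*\le0$. Hence $e^{tK}=e^{it}e^{tD}\otimes e^{tL}$ is uniformly bounded.

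The characteristic polynomial of $D$ is $z^2+z+|\beta|^2$. So $K$ has an imaginary eigenvalue only when $\beta=0$, that is, when $a=0$ and $\xi=\kappa$, and this eigenvalue is $i$. Taking $\xi=0$ gives the statements about $B$. It also follows that $K$ and $K+2i\xi$ are always invertible. As $|\xi|\to\infty$, $K/\xi$ tends to a matrix with the eigenvalues $\pm i$ and $i(\pm\sqrt3\pm1)$. Thus
\[
\norm{K^{-1}}+\norm{(K+2i\xi)^{-1}}\le C(1+|\xi|)^{-1}.
\]
With $Z=(W,Y)$, the frozen equations have the form
\[
p'=-2i\xi p,\qquad Z'=KZ+i\xi p\,\mathbf e,\qquad r'=i\xi\,\mathbf f^\top Z,
\]
with constant vectors $\mathbf e$ and $\mathbf f$. The vector $Z_0=-i\xi(K+2i\xi)^{-1}\mathbf e$ is bounded, and $\tilde Z=Z-pZ_0$ solves $\tilde Z'=K\tilde Z$. Finally, $r+\frac12p\,\mathbf f^\top Z_0-i\xi\,\mathbf f^\top K^{-1}\tilde Z$ is constant in time. So $p$, $Z$ and $r$ are uniformly bounded in terms of their initial values.
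\end{proof}

\subsection{Growth of slow variables}

Fix a periodic function $a_0$ that belongs to $G^s$ for every $s>1$ and satisfies $a_0(x)=x$ for $|x|\le1$. We take the equilibrium data
\[
a=a_0,\qquad p=\sum_{k\ge1}p_ke^{ikx},\qquad r=0,\qquad W=Y=0,
\]
where the coefficients $p_k\ge0$ decrease rapidly. Write $\eta=1/\eps$.

\begin{lemma}\label{lem:growth}
There is $t_0>0$, independent of the $p_k$, such that for $0<t\le t_0$ and small $\eps$,
\[
\norm{r(t)}_{L^2}\ge c\,\eps^2p_k\,e^{t\sqrt{2\eta}}-C\eps^{-1/2}.
\]
Here $k=\lceil\eta\rceil$ if $\kappa=1$, and $k=1$ if $\kappa=0$.
\end{lemma}

\begin{proof}
The principal part has a constant symmetrizer, so $\norm{(W,Y)(t)}_{L^2}\le Ce^{C_0\eta t}$, where $C_0$ depends only on $a_0$. Set $t_0=1/(12C_0)$. We regard the solution as a periodic function on $\bR$ and write $(f,g)=\int_\bR f\bar g$.

Let $\beta_0$ and $\beta_0^*$ be the operators $\beta$ and $\beta^*$ with $a$ replaced by $x$. Put
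\[
b=\sqrt{2\eps},\qquad h_0=(\pi\eps)^{-1/4}e^{-x^2/(2\eps)+i\kappa x/\eps},\qquad h_1=2xh_0/b .
\]
Then
\[
\beta_0h_0=0,\qquad\beta_0^*h_0=bh_1,\qquad\beta_0h_1=bh_0 .
\]
We pair \eqref{eq:example} with $h_0$ and $h_1$. Since $a_0-x$ vanishes on $[-1,1]$, replacing $\beta$ and $\beta^*$ by $\beta_0$ and $\beta_0^*$ costs only $O(e^{-\eta/4})$ for $t\le t_0$. The moments
\[
m_0=(W_3,h_0),\quad m_1=(W_2,h_0),\quad m_2=(W_3,h_1),\quad m_3=(Y_3,h_0)
\]
vanish at $t=0$. Up to errors $O(\eta e^{-\eta/4})$, they satisfy $m_0'=i\eta m_0$ and
\[
\begin{pmatrix}m_1\\m_2\\m_3\end{pmatrix}'=\eta(i+\mathcal M)\begin{pmatrix}m_1\\m_2\\m_3\end{pmatrix}+\begin{pmatrix}f\\0\\0\end{pmatrix},\qquad
\mathcal M=\begin{pmatrix}0&b&0\\b&0&-b\\0&b&-1\end{pmatrix}.
\]
The forcing $f=(\partial_xp,h_0)$ is bounded, and it is given by
\[
f(t)=\sum_{k\ge1}if_ke^{-2ikt},\qquad f_k=(4\pi\eps)^{1/4}\,k\,p_k\,e^{-\eps(k-\kappa\eta)^2/2}\ge0 .
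\]
Since $\norm{e^{\eta t\mathcal M}}\le e^{t\sqrt{2\eta}}$, the errors change the moments by $O(e^{-\eta/5})$.

The $(2,1)$ entry of $(z-\mathcal M)^{-1}$ is
\[
\frac{b(z+1)}{z^3+z^2-b^2}.
\]
For small $b$ it has one positive pole $z_+=b+O(b^2)$, with residue $\alpha=\frac12+O(b)$. The other two poles are negative and have bounded residues. With $\lambda=\eta(i+z_+)$, Duhamel's formula gives
\[
m_2(t)=\alpha e^{\lambda t}\Sigma+O(1),\qquad
\Sigma:=\int_0^\infty e^{-\lambda t}f(t)\,\rd t=\sum_{k\ge1}\frac{f_k}{\eta+2k-i\eta z_+}.
\]
The $k$th term of the sum has real part at least $f_k/(2\eta+4k)\ge0$, so there is no cancellation. For the index $k$ in the statement we obtain $|\Sigma|\ge c\,\eps^{5/4}p_k$.

Finally, $\eps\partial_x=\frac12(\beta_0-\beta_0^*)+i\kappa$, and hence
\[
\frac{\rd}{\rd t}(r,h_0)=\eta\Big(\frac b2\,m_2+i\kappa m_0\Big).
\]
We integrate in time and use $m_0=O(e^{-\eta/5})$, $|\lambda|\le2\eta$ and $\Re\lambda=\sqrt{2\eta}+O(1)$. Since $|(r,h_0)|\le C\norm r_{L^2(\bT)}$, the lemma follows.
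\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We apply Lemma~\ref{lem:growth} three times. For $\kappa=1$ and $p_k=\exp(-\sqrt k/\log(k+1))$, the datum lies in $G^s$ for all $s>2$, and $\norm{r(t)}_{L^2}\to\infty$ for all $t\in(0,t_0]$. For $\kappa=1$ and $p_k=\exp(-t_1\sqrt k)$, the datum lies in $G^2$, and the same holds for $t\in[t_1,t_0]$. For $\kappa=0$, we take $p(0,x)=e^{ix}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For Gevrey data of index close to one, the validity of the nonlinear zero relaxation limit is decided by the eigenvalues of the frozen problems at equilibrium. Stronger structural conditions serve to lower the regularity that is required. Stiff well-posedness gives convergence on the whole lifespan of the reduced solution exactly for the indices $s<2$. Any general theorem for Sobolev or $C^\infty$ data must therefore assume more, as the theories based on entropies and symmetrizers do.

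We have not shown that the index $(2+2\theta)/(1+2\theta)$ is optimal when $\theta>0$. The results also say nothing about times after the reduced solution has become singular.

\appendix
\section{Proof of Lemma~\ref{lem:loc}}\label{app}

Put $\varphi(k)=\tau\jb k^\sigma$. For $k=k'+p$ we have
\[
|\varphi(k)-\varphi(k')|\le\tau|p|^\sigma,\qquad\jb k\le(1+|p|)\jb{k'} .
\]
Let $\cB$ be the ball $|k-\xi|\le3\mu^{1/2}$. Since $\ell\ge36$, we have $\mu/2\le\jb k\le2\mu$ on $\cB$. Every point $k'$ of $\cB-p$ then satisfies $\jb{k'}\ge\mu/(2+2|p|)$. So $\cB-p$ is covered by $C(1+|p|)^d$ of the windows that define $|\cdot|_*$. Writing $|\cdot|_\cB$ for the Euclidean norm of a sequence restricted to $\cB$, we get
\begin{equation}\label{eq:shift}
|g(\cdot-p)|_\cB\le C(1+|p|)^d|g|_* .
\end{equation}
The case $p=0$ proves the equivalence of norms.

Set $\alpha(p)=e^{\tau|p|^\sigma}|\hat a(p)|$ and $g(k')=e^{\varphi(k')}|\hat f(k')|$. Minkowski's inequality, \eqref{eq:shift} and the choice $m=N+2d+4$ give
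\begin{align}
\Big|\sum_{p+k'=k}(1+|p|)^{N+3}\alpha(p)\,\jb{k'}^mg(k')\Big|_\cB&\le C[a]_\tau\norm f_\tau,\label{eq:conv1}\\
\Big|\sum_{p+k'=k}(1+|p|)^m\alpha(p)\,\jb{k'}\,g(k')\Big|_\cB&\le C[a]_\tau\norm f_\tau .\label{eq:conv2}
\end{align}
In \eqref{eq:conv1} we sum over $p$ and shift the second factor. In \eqref{eq:conv2} we sum over $k'$ and shift the first. If $|p|\le\jb{k'}$, then $\jb k\le2\jb{k'}$. Otherwise $\jb k\le2|p|$. These two cases give \eqref{eq:prod}.

We prove \eqref{eq:com0} and \eqref{eq:com1} together. Let $b(k)=1$ and $\iota=0$ for the first, and $b(k)=ik_j^\nu$ and $\iota=1$ for the second. Let $e_N$ be the Taylor polynomial of degree $N$ of the exponential. The $k$th Fourier coefficient of the expression to be estimated is
\begin{equation}\label{eq:kernel}
\mu^m\sum_{p+k'=k}\hat a(p)\hat f(k')\Big[\chi(k)e^{\varphi(k)}b(k')-b(\xi)\,e_N(y\cdot p)\,\chi(k')e^{\varphi(k')}\Big].
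\end{equation}

\emph{Terms with $|p|\le\mu^{1/2}$.} The bracket vanishes unless $k,k'\in\cB$. On $\cB$ we have $|\nabla\varphi|\le C\mu^{\sigma-1}$ and $|\nabla\varphi-y|\le C\mu^{-1/2}$. Hence $h=\varphi(k)-\varphi(k')$ satisfies
\[
|h|\le\min\{\tau|p|^\sigma,\,C|p|\mu^{\sigma-1}\},\qquad|h-y\cdot p|\le C|p|\mu^{-1/2}.
\]
Since $|e^h-e_N(h)|\le|h|^{N+1}e^{|h|}$ and $(N+1)(1-\sigma)\ge1/2$, it follows that
\[
|e^h-e_N(y\cdot p)|\le C\mu^{-1/2}(1+|p|)^{N+1}e^{\tau|p|^\sigma}.
\]
Also $|\chi(k)-\chi(k')|\le|p|\mu^{-1/2}$ and $|b(k')-b(\xi)|\le3\mu^{\iota-1/2}$. The bracket is therefore at most
\[
C\mu^{\iota-1/2}(1+|p|)^{N+1}e^{\tau|p|^\sigma}e^{\varphi(k')} .
\]
By \eqref{eq:conv1}, these terms contribute at most $C\mu^{\iota-1/2}[a]_\tau\norm f_\tau$.

\emph{Terms with $|p|>\mu^{1/2}$.} We estimate the two parts of the bracket separately and use $1\le|p|\mu^{-1/2}$. By Young's inequality, the second part contributes at most
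\[
C\mu^{\iota-1/2}\sum_p(1+|p|)^{N+1}|\hat a(p)|\,\norm{Ef}_{L^2}\le C\mu^{\iota-1/2}[a]_\tau\norm f_\tau .
\]
In the first part, $k\in\cB$. If $|p|\le\jb{k'}$, then $\mu\le4\jb{k'}$ and $\jb{k'}\le2\mu(1+|p|)$. Hence
\[
\mu^m|b(k')|\le C\mu^{\iota-1/2}(1+|p|)^2\jb{k'}^m,
\]
and \eqref{eq:conv1} applies again.

If $|p|>\jb{k'}$, then $\mu\le4|p|$. For $\iota=1$ we use $\mu^m|b(k')|\le C|p|^m\jb{k'}$, and \eqref{eq:conv2} gives the bound $C[a]_\tau\norm f_\tau$. For $\iota=0$ we use $\mu^m\le C\mu^{-1}|p|^{m+1}$, and \eqref{eq:conv2} applied to $\nabla a$ gives the bound $C\mu^{-1}[\nabla a]_\tau\norm f_\tau$. This accounts for all terms of \eqref{eq:kernel}, and proves \eqref{eq:com0} and \eqref{eq:com1}.

The last assertion of the lemma follows from \eqref{eq:com1} and $\sup|a^\sharp|\le C[a]_\tau$. \qed

\end{document}
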